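\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}{\sc Lemma}[section]
\newtheorem{Proposition}{\sc Proposition}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\Alg}{\mathcal A}
\newcommand{\dz}{\partial_z}
\newcommand{\dw}{\partial_{\bar w}}
\newcommand{\tr}{\operatorname{tr}}

\title[Homogeneous operators: an elementary proof]{An elementary proof of the
classification\\ of homogeneous Cowen-Douglas operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kor\'anyi and Misra classified the homogeneous operators in the Cowen-Douglas
class $\mathrm B_n(\D)$ by means of holomorphic induction and the discrete
series. A short proof of their theorem is given which uses neither.
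Homogeneity is reduced to one first order differential equation for the
reproducing kernel, valid in a trivialization that is unique up to a constant
matrix. This equation yields the models, their unitary invariants and their
reducing subspaces. We also recover the similarity classes.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $G$ be the M\"obius group of the unit disc $\D$. A Hilbert space operator
$T$ with spectrum in $\overline{\D}$ is called \emph{homogeneous} when $T$ and
$g(T)$ are unitarily equivalent for all $g\in G$. In the Cowen-Douglas class
$\mathrm B_n(\D)$, such operators were determined by Misra \cite{M84} for
$n=1$ and by Wilkins \cite{W} for $n=2$. Kor\'anyi and Misra constructed
families of every rank \cite{KM08,KM09} and then found the complete list
\cite[Theorem 4.1]{KM}. Up to direct sums, it consists of the adjoints of
multiplication by $z$ on certain spaces $\HH_I^{(\eta,Y)}$, where $\eta>0$ and
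$Y$ is a block shift matrix. We give a new proof of this result, which is
Theorem \ref{main} below.

The proof in \cite{KM} has four steps. The automorphism group of the
Cowen-Douglas bundle is shown to be a reductive Lie group, which gives an
action of the universal cover of $G$. The bundles with such an action are
listed by holomorphic induction. Their Hilbert spaces of sections are
decomposed into discrete series, with the aid of an intertwining operator
$\Gamma$. Lastly, the multiplication operator is estimated in an orthonormal
basis. The later accounts known to us, namely the survey \cite{M19} and the
extension to symmetric domains \cite{KM19}, also rest on holomorphic
induction.

Here no group action is constructed and no representation is induced or
decomposed. We differentiate the normalized kernel once with respect to the
base point. This gives a derivation of the matrix algebra generated by the
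values of the kernel. The derivation is inner, and $Y$ is a matrix that
implements it. This argument, Proposition \ref{core}, replaces the first two
steps, and it settles unitary equivalence and reducibility as well. The
intertwining property of $\Gamma$ then comes down to a two-term recursion, and
$\Gamma$ reduces the remaining questions to the case $Y=0$.

Several ingredients are borrowed. Normalized kernels are due to Curto and
Salinas \cite{CS}, and they were used to test irreducibility in
\cite{MS,KM08}. Our matrix algebra is a counterpart of the algebra generated
by the curvature and its covariant derivatives in \cite{CD}. The operator
$\Gamma$ comes from \cite{KM08,KM}, and the operator $L_Y$ of Section 2 occurs
in \cite{KM09} as a derivative of the induced representation. The observation
that $\Gamma$ merely renorms the underlying space is taken from the proof of
\cite[Theorem 4.2]{KM}; see also \cite{KM19}. Whatever we need of these is
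proved below. We quote only the standard realization of a Cowen-Douglas
operator, recalled in Section 1.2. The paper \cite{KM} also lists the
homogeneous bundles that have no reproducing kernel; they are not needed for
the theorem and are not treated here.

\subsection{\sf Kernels}
Consider a Hilbert space of holomorphic $\C^n$-valued functions on a disc
centred at $0$, with bounded point evaluations. It is determined by its
reproducing kernel
\begin{equation}\label{onb}
K(z,w)=\sum_k e_k(z)e_k(w)^*=K(w,z)^*,
\end{equation}
where $(e_k)$ is any orthonormal basis and the convergence is locally uniform.
We denote the space by $\HH_K$. We call $K$ simply a \emph{kernel} if every
$K(z,z)$ is invertible, that is, if the evaluations are onto. Restriction to a
smaller disc is injective, so we may regard $\HH_K$ as a space of germs at
$0$.

For a holomorphic $\mathrm{GL}_n(\C)$-valued germ $\varphi$ at $0$, put
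$$(\varphi\bullet K)(z,w)=\varphi(z)K(z,w)\varphi(w)^*.$$
If $\tilde K=\varphi\bullet K$ near the origin, we call $\varphi$ an
\emph{equivalence} from $K$ to $\tilde K$ and write $K\sim\tilde K$. By
\eqref{onb}, this happens exactly when $f\mapsto\varphi f$ is a unitary map of
$\HH_K$ onto $\HH_{\tilde K}$. A kernel is \emph{full} if every finite Taylor
expansion at $0$ is attained by an element of $\HH_K$. Equivalence preserves
fullness. A kernel on $\D$ is \emph{homogeneous} if $K^g\sim K$ for all
$g\in G$, where $K^g(z,w)=K(gz,gw)$. Nothing is assumed about the way the
equivalence depends on $g$.

\subsection{\sf Cowen-Douglas operators}
An operator $T$ belongs to $\mathrm B_n(\D)$ if, for each $w\in\D$, the
operator $T-\bar w$ is onto and has an $n$-dimensional null space, and these
null spaces span a dense subspace. The null spaces form an anti-holomorphic
vector bundle \cite{CD}. It has a global frame
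$\sigma(w):\C^n\to\ker(T-\bar w)$, because holomorphic vector bundles on $\D$
are trivial \cite[\S30]{F}. The map $x\mapsto\sigma(\cdot)^*x$ identifies $T$
with $M^*$ on $\HH_K$, where $K(z,w)=\sigma(z)^*\sigma(w)$ and $M$ is
multiplication by $z$. This kernel is full, since evaluation at $0$ is onto
and $z\HH_K\subseteq\HH_K$. The next lemma is well known (cf.\ \cite{CD,CS}).

\begin{Lemma}\label{dict}
Let $K,\tilde K$ be kernels on $\D$, for each of which
$M^*\in\mathrm B_n(\D)$. The unitary maps $\HH_K\to\HH_{\tilde K}$ commuting
with $M$ are the multiplications by equivalences, and every equivalence
extends to a holomorphic map $\D\to\mathrm{GL}_n(\C)$. If $M$ on $\HH_K$ has
spectrum in $\overline{\D}$, then $M^*$ is homogeneous if and only if $K$ is.
\end{Lemma}

\begin{proof}
Every equivalence gives such a unitary map. Conversely, let $U$ be one. The
columns of $K(\cdot,w)$ form a basis of $\ker(M^*-\bar w)$. Hence
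$U^*\tilde K(\cdot,w)=K(\cdot,w)\varphi(w)^*$ with $\varphi(w)$ invertible,
that is, $Uf=\varphi f$ on $\D$. Applying this to $n$ functions whose values
at a given point are independent, we see that $\varphi$ is holomorphic there.

The unitary map $f\mapsto f\circ g$ of $\HH_K$ onto $\HH_{K^g}$ carries
$g^{-1}(M)$ to $M$. The operators $g^{-1}(M)^*$ are just the M\"obius
transforms of $M^*$, and they lie in $\mathrm B_n(\D)$. So the last assertion
follows from the first.
\end{proof}

\subsection{\sf The language of bundles}
A Hermitian holomorphic vector bundle over $\D$ \emph{has a reproducing
kernel} if, in a global trivialization, its metric is
$\langle K(z,z)^{-1}v,v\rangle$ for a full kernel $K$. It \emph{corresponds}
to $T\in\mathrm B_n(\D)$ if $T$ is unitarily equivalent to $M^*$ on $\HH_K$.
It is \emph{homogeneous} if each $g\in G$ lifts to a holomorphic isometric
automorphism. Since $K$ is determined by its values on the diagonal,
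isomorphisms of such bundles are equivalences of kernels, and a homogeneous
bundle has a homogeneous kernel.

Fullness holds whenever $\HH_K$ is dense in the space of holomorphic sections,
a requirement that is explicit in \cite{KM19} and tacit in
\cite[Section 3]{KM}. It is no restriction on the theorem: by Section 1.2, a
kernel that is not full cannot come from a Cowen-Douglas operator. Section 5.2
shows that it cannot be omitted.

\section{A normal form for homogeneous kernels}
In this section we show that homogeneity amounts to a differential equation.

\subsection{\sf The differential equation}
For $c\in\D$ let $g_c(z)=(z+c)/(1+\bar cz)$. These maps generate $G$, since
$g_{g_c(d)}^{-1}\,g_c\,g_d$ is the rotation through $-2\arg(1+\bar cd)$. We
use the operators
$$D=\dw-z^2\dz,\qquad \bar D=\dz-\bar w^2\dw,\qquad E=z\dz-\bar w\dw,$$
which satisfy
\begin{equation}\label{brackets}
\partial_{\bar c}K^{g_c}\big|_{c=0}=DK,\qquad [D,\bar D]=2E,\qquad [E,D]=D.
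\end{equation}
Taking adjoints and interchanging $z$ and $w$ fixes $K$ and turns $DK$ into
$\bar DK$.

By a \emph{pair} $(\Lambda,Y)$ we mean two $n\times n$ matrices such that
$$\Lambda^*=\Lambda,\qquad[\Lambda,Y]=Y.$$
If $V_\lambda$ denotes the $\lambda$-eigenspace of $\Lambda$, then
$YV_\lambda\subseteq V_{\lambda+1}$ and $Y^*V_\lambda\subseteq V_{\lambda-1}$.
A kernel has \emph{type} $(\Lambda,Y)$ if $DK=(2z\Lambda+Y)K$, or, what is the
same,
\begin{equation}\label{type}
\dw K=L_YK,\qquad L_Y=z^2\dz+2z\Lambda+Y.
\end{equation}
A kernel has at most one type. If $K$ has type $(\Lambda,Y)$ and $A$ is a
constant invertible matrix, then $A\bullet K$ satisfies \eqref{type} with
$(A\Lambda A^{-1},AYA^{-1})$. This is again a pair if $A$ is unitary or
commutes with $\Lambda$.

\begin{Lemma}\label{basic}
Let $K$ have type $(\Lambda,Y)$ and put $B=K(0,0)$.
\begin{itemize}
\item[(a)] We have $K(z,0)=Be^{zY^*}$, and $K$ is determined by
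$\Lambda,Y,B$.
\item[(b)] We have $\dz\dw K(0,0)=2\Lambda B+YBY^*$, and $B$ commutes with
$\Lambda$.
\item[(c)] If $K$ is a kernel on all of $\D$, it is homogeneous.
\end{itemize}
\end{Lemma}

\begin{proof}
At $z=0$, equation \eqref{type} gives $K(0,w)=e^{\bar wY}B$, whence the
formula in (a). It then gives $\dw^kK(z,0)=L_Y^k(Be^{zY^*})$ for all $k$,
which determines $K$. The case $k=1$ yields the formula in (b). Its left side
is Hermitian, so $\Lambda B=B\Lambda$.

For (c), fix $|\zeta|=1$ and put $z_t=g_{\zeta\tanh t}(z)$, so that
$\dot z_t=\zeta-\bar\zeta z_t^2$. With $F_t=K(z_t,w_t)$ and
$b_t(z)=\bar\zeta(2z_t\Lambda+Y)$, we have
$$\dot F_t=(\bar\zeta DK+\zeta\bar DK)(z_t,w_t)=b_t(z)F_t+F_t\,b_t(w)^*.$$
Hence $F_t=\varphi_t\bullet K$, where $\varphi_t$ solves the linear equation
$\dot\varphi_t=b_t\varphi_t$, $\varphi_0=I$, and so is holomorphic and
invertible on $\D$. The $g$ for which $K^g$ is equivalent to $K$ on the whole
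disc form a group. It contains every $g_c$, so it is $G$.
\end{proof}

\subsection{\sf Existence and uniqueness of the normal form}
A kernel is \emph{normalized} if $K(z,0)=K(0,w)=I$. Any kernel becomes
normalized, on a smaller disc, under the equivalence
$K(0,0)^{1/2}K(z,0)^{-1}$. If we start from a homogeneous kernel, the
normalized one still satisfies $K^{g_c}\sim K$ for small $c$.

\begin{Proposition}\label{core}
Let $K$ be a normalized kernel such that $K^{g_c}\sim K$ for all small $c$,
and put $a(z)=DK(z,0)$. There is exactly one pair $(\Lambda,Y)$ such that
\begin{equation}\label{two}
DK-a(z)K=[Y,K],\qquad a'+[Y^*,a+Y]=2\Lambda.
\end{equation}
\end{Proposition}

\begin{proof}
\emph{An inner derivation.} Write $K_c=K^{g_c}=\varphi_c\bullet K$, with
$\varphi_0=I$, and put $u_c=\varphi_c(0)^*$. Since $K$ is normalized,
\begin{equation}\label{cross}
u_c^{-1}K(z,w)\,u_c=K_c(z,0)^{-1}K_c(z,w)K_c(0,w)^{-1}K_c(0,0).
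\end{equation}
By analytic continuation, this holds for all small $c$ and all $z,w$ in one
small disc. Let $\Alg$ be the algebra generated by the matrices $K(z,w)$ with
$z,w$ in this disc. It contains $I$ and is closed under adjoints. Being finite
dimensional, it also contains the values of all derivatives of $K$.

The right side of \eqref{cross} is smooth in $c$. Therefore
$c\mapsto u_c^{-1}xu_c$ is smooth for every $x\in\Alg$, although $u_c$ itself
need not be continuous. The linear map
$\delta x=\partial_{\bar c}(u_c^{-1}xu_c)|_{c=0}$ satisfies the Leibniz rule
on $\Alg$. As $DK(0,w)=0$, formulas \eqref{brackets} and \eqref{cross} give
$\delta K=DK-a(z)K$. Thus $\delta$ maps $\Alg$ into $\Alg$.

Such a derivation is inner, by the classical averaging argument. Indeed, let
$X=\int(\delta u)u^{-1}du\in\Alg$ be the mean over the unitary group of
$\Alg$. The substitution $u\mapsto vu$ gives $X=(\delta v)v^{-1}+vXv^{-1}$. So
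$\delta v=[X,v]$ for all unitary $v\in\Alg$, and these span $\Alg$.
Consequently
\begin{equation}\label{inner}
DK-a(z)K=[X,K].
\end{equation}

\emph{The matrix $\Lambda$.} With $\beta=a+X$, equation \eqref{inner} and its
adjoint read
$$DK=\beta(z)K-KX,\qquad \bar DK=K\beta(w)^*-X^*K.$$
Apply $\bar D$ to the first and $D$ to the second, and subtract. By
\eqref{brackets}, the result is
$$-2EK=h(z)K-Kh(w)^*,\qquad h=a'+[X^*,a+X].$$
At $w=0$ this says $h(z)=h(0)^*$. So $h$ is a constant Hermitian matrix
$2\Lambda\in\Alg$, and $EK+[\Lambda,K]=0$.

\emph{The matrix $Y$.} The map $\rho F=EF+[\Lambda,F]$ is a derivation on
matrix functions, and it annihilates $K$. Since $[\rho,D]=D$, it fixes $DK$.
Setting $w=0$, we see that it fixes $a$. So it fixes the left side of
\eqref{inner}, while it sends the right side to $[Y,K]$, where
$Y=[\Lambda,X]\in\Alg$. Thus $Y-X$ commutes with the values of $K$, and so it
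and its adjoint are central in $\Alg$. It follows that
$[\Lambda,Y]=[\Lambda,X]=Y$, and that $Y$ may replace $X$ in \eqref{inner} and
in $h$. This proves \eqref{two}.

\emph{Uniqueness.} Let $(\tilde\Lambda,Y+C)$ be another pair satisfying
\eqref{two}. By the first equation $C$, and hence $C^*$, commutes with $\Alg$.
This algebra contains $\Lambda$, $Y$, $Y^*$ and $a(z)$. So the second equation
gives $2\tilde\Lambda=2\Lambda+Q$ with $Q=[C^*,C]$, and then
$[\tilde\Lambda,Y+C]=Y+C$ gives $[Q,C]=2C$. Since $Q$ is Hermitian,
$$2\tr C^*C=\tr\big(C^*[Q,C]\big)=-\tr Q^2\le0.$$
Therefore $C=0$ and $\tilde\Lambda=\Lambda$.
\end{proof}

\begin{Theorem}\label{normal}
Every homogeneous kernel $K$ is equivalent to a kernel that has a type. If two
kernels equivalent to $K$ have types, every equivalence between them is
constant.
\end{Theorem}

\begin{proof}
Normalize $K$. For any pair $(\Lambda,Y)$, the product rule shows that
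$e^{zY^*}\bullet K$ has type $(\Lambda,Y)$ if and only if
\begin{equation}\label{gauge}
DK+KY=p(z)K,\qquad p(z)=e^{-zY^*}(Y+2z\Lambda+z^2Y^*)e^{zY^*}.
\end{equation}
Setting $w=0$, we see that \eqref{gauge} amounts to the first equation of
\eqref{two} together with $p=a+Y$. From
$e^{-zY^*}\Lambda e^{zY^*}=\Lambda-zY^*$ we find that $p$ is the solution of
$p'+[Y^*,p]=2\Lambda$, $p(0)=Y$. As $a(0)=0$, the condition $p=a+Y$ is
therefore the second equation of \eqref{two}. By Proposition \ref{core}, there
is exactly one pair such that $e^{zY^*}\bullet K$ has type $(\Lambda,Y)$. Fix
this pair.

Now suppose that $\varphi\bullet K$ has a type, and let $B$ be its value at
the origin. Then $\varphi(0)=B^{1/2}u$ with $u$ unitary. Put
$\psi=\varphi(0)^{-1}\varphi=u^*B^{-1/2}\varphi$. By Lemma \ref{basic}(b) and
the remark after \eqref{type}, $\psi\bullet K$ also has a type, say
$(\tilde\Lambda,\tilde Y)$. Lemma \ref{basic}(a) gives
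$\psi(z)=(\psi\bullet K)(z,0)=e^{z\tilde Y^*}$, so $\tilde Y=Y$ by uniqueness.
Thus $\varphi=\varphi(0)e^{zY^*}$. Any two such $\varphi$ differ by a constant
left factor, which is the second assertion.
\end{proof}

\section{Construction of the homogeneous kernels}
We now solve \eqref{type} by removing $Y$ from it. A pair is called
\emph{positive} if $\Lambda$ is positive definite.

\subsection{\sf The intertwining operator}
For $\lambda>0$, let $\mathbb A^{(\lambda)}$ be the space on $\D$ with
reproducing kernel $(1-z\bar w)^{-2\lambda}$. The monomials form an orthogonal
basis of it, with $\|z^k\|_\lambda^2=k!/(2\lambda)_k$, where
$(x)_k=x(x+1)\cdots(x+k-1)$. For a positive pair, the space
$\mathbf A^\Lambda=\bigoplus_\lambda\mathbb A^{(\lambda)}\otimes V_\lambda$
has the kernel $K^\Lambda=(1-z\bar w)^{-2\Lambda}$. This kernel has type
$(\Lambda,0)$, because $D(1-z\bar w)=-z(1-z\bar w)$. Define
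\begin{equation}\label{Gamma}
\Gamma=\Gamma^{(\Lambda,Y)}=\gamma(\dz),\qquad
\gamma(t)=\sum_{k\ge0}\gamma_kt^k,\qquad
\gamma_k=\frac1{k!}\,Y^k\,(2\Lambda)_k^{-1}.
\end{equation}
Since $\gamma_kV_\lambda\subseteq V_{\lambda+k}$, the sum is finite and
$(I-\Gamma)^n=0$. So $\Gamma^{-1}=\sum_{k<n}(I-\Gamma)^k$ is again a
differential operator with constant coefficients and constant term $I$. By
\eqref{onb}, the space $\Gamma\HH_K$, normed so that $\Gamma$ is unitary, has
the reproducing kernel
$$\Gamma\bullet K=\sum_{j,k}\gamma_j\,(\dz^j\dw^kK)\,\gamma_k^*,$$
and similarly for $\Gamma^{-1}$. We put
$$\HH^{(\Lambda,Y)}=\Gamma\mathbf A^\Lambda,\qquad
K^{(\Lambda,Y)}=\Gamma\bullet K^\Lambda.$$

Suppose that the distinct eigenvalues of $\Lambda$ are
$\eta,\eta+1,\dots,\eta+m$. Then $Y$ is a block shift with blocks
$Y_j:V_{\eta+j-1}\to V_{\eta+j}$, and \eqref{Gamma} reads
$$(\Gamma f)_\ell=\sum_{j\le\ell}
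\frac{Y_\ell\cdots Y_{j+1}}{(\ell-j)!\,(2\eta+2j)_{\ell-j}}\,f_j^{(\ell-j)}.$$
In this case $\HH^{(\Lambda,Y)}$ is exactly the space $\HH_I^{(\eta,Y)}$ of
\cite{KM}.

\begin{Lemma}\label{inter}
We have $\Gamma L_0=L_Y\Gamma$. Consequently $\dw K=L_0K$ if and only if
$\dw(\Gamma\bullet K)=L_Y(\Gamma\bullet K)$.
\end{Lemma}

\begin{proof}
Write $t$ for $\dz$. The Leibniz rule $\gamma z=z\gamma+\gamma'$ gives
$$\gamma\,(z^2t+2z\Lambda)
=z^2t\gamma+2z(t\gamma'+\gamma\Lambda)+(t\gamma''+2\gamma'\Lambda).$$
The first bracket on the right is $\Lambda\gamma$, because
$[\Lambda,\gamma_k]=k\gamma_k$. The second is $Y\gamma$, because
$(k+1)\gamma_{k+1}(2\Lambda+k)=Y\gamma_k$. The consequence follows since
$\Gamma$ is invertible, and since $\dw$ and multiplication on the right by
constant matrices commute with $L_0$, $L_Y$ and $\Gamma$.
\end{proof}

\begin{Theorem}\label{model}
For every positive pair, $\HH^{(\Lambda,Y)}$ is the space $\mathbf A^\Lambda$
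with an equivalent norm, and $K^{(\Lambda,Y)}$ is a full homogeneous kernel of
type $(\Lambda,Y)$.
\end{Theorem}

\begin{proof}
Differentiation is bounded from $\mathbb A^{(\lambda)}$ to
$\mathbb A^{(\lambda+1)}$, since
$$\|kz^{k-1}\|_{\lambda+1}^2
=2\lambda(2\lambda+1)\,\frac{k}{2\lambda+k}\,\|z^k\|_\lambda^2.$$
So $Y\dz$ is bounded on $\mathbf A^\Lambda$. Hence so are
$\Gamma=\sum_k(Y\dz)^k(2\Lambda)_k^{-1}/k!$ and its inverse, which is a
polynomial in $\Gamma$. This proves the first assertion, and shows that
$K^{(\Lambda,Y)}$ is a full kernel on $\D$. The rest follows from Lemmas
\ref{inter} and \ref{basic}(c).
\end{proof}

\subsection{\sf Completeness of the list}

\begin{Theorem}\label{all}
Every full homogeneous kernel is equivalent to $K^{(\Lambda,Y)}$ for some
positive pair. The equivalences from $K^{(\Lambda,Y)}$ to
$K^{(\tilde\Lambda,\tilde Y)}$ are exactly the constant unitary matrices $A$
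such that
\begin{equation}\label{conj}
\tilde\Lambda=A\Lambda A^{-1},\qquad\tilde Y=AYA^{-1}.
\end{equation}
\end{Theorem}

\begin{proof}
By Theorem \ref{normal}, we may start from a full kernel $K$ of some type
$(\Lambda,Y)$, defined near the origin. Let $v$ be an eigenvector for the
least eigenvalue $\eta$ of $\Lambda$. Then $Y^*v=0$, so Lemma \ref{basic}(b)
and fullness give
$$2\eta\,v^*K(0,0)v=v^*\,\dz\dw K(0,0)\,v=\sum_k|v^*e_k'(0)|^2>0.$$
Thus the pair is positive, and $\Gamma$ is defined.

Put $K_0=\Gamma^{-1}\bullet K$. Given $x\in\C^n$, some $f\in\HH_K$ agrees with
the constant $x$ to so high an order at $0$ that $(\Gamma^{-1}f)(0)=x$. Hence
$N=K_0(0,0)^{1/2}$ is invertible, and $K_0$ is a kernel near the origin. It
has type $(\Lambda,0)$ by Lemma \ref{inter}. By Lemma \ref{basic}, $N$
commutes with $\Lambda$, and $K_0=N\bullet K^\Lambda$, as both sides have the
same type and the same value at the origin. Since
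$\Gamma^{(\Lambda,Y)}N=N\Gamma^{(\Lambda,N^{-1}YN)}$, we obtain
$$K=\Gamma\bullet K_0=N\bullet K^{(\Lambda,N^{-1}YN)}.$$

By Theorems \ref{normal} and \ref{model}, an equivalence from
$K^{(\Lambda,Y)}$ to $K^{(\tilde\Lambda,\tilde Y)}$ is a constant matrix $A$,
and comparison of the equations \eqref{type} gives \eqref{conj}. For any
invertible $A$ satisfying \eqref{conj} we have $A\Gamma=\tilde\Gamma A$, where
$\tilde\Gamma=\Gamma^{(\tilde\Lambda,\tilde Y)}$. So such an $A$ is an
equivalence if and only if $A\bullet K^\Lambda=K^{\tilde\Lambda}$. As
$A\bullet K^\Lambda=K^{\tilde\Lambda}AA^*$, this means that $A$ is unitary.
\end{proof}

\section{The classification theorem}
For a positive pair, let $T^{(\Lambda,Y)}$ be the operator $M^*$ on
$\HH^{(\Lambda,Y)}$. A pair is \emph{irreducible} if it is not an orthogonal
direct sum of two pairs of smaller size. For a block shift $Y$ as in Section
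3.1, this is irreducibility of $Y$ in the sense of \cite{KM}.

\begin{Theorem}[Kor\'anyi--Misra]\label{main}
\leavevmode
\begin{itemize}
\item[(a)] For every positive pair of size $n$, the operator $T^{(\Lambda,Y)}$
is bounded, is homogeneous, and belongs to $\mathrm B_n(\D)$.
\item[(b)] Every homogeneous Hermitian holomorphic vector bundle over $\D$
with a reproducing kernel corresponds to one of these operators. Every
homogeneous operator in $\mathrm B_n(\D)$ is unitarily equivalent to one of
them.
\item[(c)] Two of them are unitarily equivalent if and only if their pairs are
conjugate by a unitary matrix.
\item[(d)] Each is a finite direct sum of irreducible operators of the same
kind, and it is irreducible if and only if its bundle is. Up to unitary
equivalence, the irreducible ones are exactly the operators $M^*$ on
$\HH_I^{(\eta,Y)}$ with $\eta>0$ and $Y$ irreducible. A complete set of
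invariants for these consists of $\eta$, the block sizes, and the class of $Y$
under conjugation by block diagonal unitaries.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) On $\mathbb A^{(\lambda)}$, the operator $M$ is a weighted shift whose
weights $\sqrt{(k+1)/(k+2\lambda)}$ tend to $1$. So, by Theorem \ref{model},
$M$ on $\HH^{(\Lambda,Y)}$ is similar to a compact perturbation of the
unilateral shift of multiplicity $n$. Hence $M-w$ is Fredholm, of index $-n$
for $|w|<1$ and of index $0$ for $|w|>1$. It is also injective. Thus the
spectrum of $M$ lies in $\overline{\D}$, and for $w\in\D$ the operator
$M^*-\bar w$ is onto with an $n$-dimensional null space. These null spaces
contain the columns of $K^{(\Lambda,Y)}(\cdot,w)$, which span a dense
subspace. So $M^*\in\mathrm B_n(\D)$. It is homogeneous by Theorem \ref{model}
and Lemma \ref{dict}.

(b) In either case, Section 1 provides a full homogeneous kernel $K$. Theorem
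\ref{all} gives a unitary map $f\mapsto\varphi f$ of $\HH_K$ onto some
$\HH^{(\Lambda,Y)}$, which commutes with multiplication of germs by $z$. So
$M$ is a bounded operator on $\HH_K$, and its adjoint is unitarily equivalent
to $T^{(\Lambda,Y)}$. By Lemma \ref{dict}, $\varphi$ extends to an isomorphism
of the two bundles over $\D$.

(c) This is Lemma \ref{dict} combined with Theorem \ref{all}.

(d) An orthogonal splitting of the pair splits the kernel, and with it the
bundle and the operator. Conversely, given a splitting of the bundle or of the
operator, the involution $I\oplus(-I)$ is an equivalence of $K^{(\Lambda,Y)}$
with itself (for the operator, by Lemma \ref{dict}). By Theorem \ref{all}, it
is a constant unitary matrix commuting with $\Lambda$ and $Y$, and its two
eigenspaces split the pair. So the three notions of irreducibility agree, and
decomposing the pair into irreducible pairs decomposes the operator.

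Finally, let $\eta$ be the least eigenvalue of $\Lambda$, and let
$\eta,\eta+1,\dots,\eta+m$ be the longest unbroken string of eigenvalues
starting there. The space $V_\eta\oplus\dots\oplus V_{\eta+m}$ is invariant
under $\Lambda$, $Y$ and $Y^*$. For an irreducible pair it is therefore all of
$\C^n$, and $\HH^{(\Lambda,Y)}=\HH_I^{(\eta,Y)}$. The last assertion is now
(c), because the unitaries commuting with $\Lambda$ are the block diagonal
ones.
\end{proof}

The similarity theorem \cite[Theorem 4.2]{KM} also has a short proof.

\begin{Theorem}
The operators $T^{(\Lambda,Y)}$ and $T^{(\tilde\Lambda,\tilde Y)}$ are similar
if and only if $\Lambda$ and $\tilde\Lambda$ have the same eigenvalues,
counted with multiplicity.
\end{Theorem}

\begin{proof}
By Theorem \ref{model}, we may take $Y=0$ and $\tilde Y=0$, and then
sufficiency is clear. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues
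of $\Lambda$, and let $T=T^{(\Lambda,0)}$. The space $\ker T^{k+1}$ consists
of the polynomials of degree at most $k$. The nonzero singular values of the
restriction of $T^k$ to it are the numbers $\|z^k\|_{\lambda_i}$, which are
comparable to $k^{1/2-\lambda_i}$ as $k\to\infty$. A similarity changes the
$i$th singular value by a factor bounded above and below independently of $k$.
So it preserves $n$ and each $\lambda_i$.
\end{proof}

\section{Examples}

\subsection{\sf Ranks one and two}
For $n=1$ we have $Y=0$, and we obtain the spaces $\mathbb A^{(\eta)}$ of
\cite{M84}. For $n=2$, each irreducible positive pair is unitarily conjugate
to exactly one of
$$\Lambda=\begin{pmatrix}\eta&0\\0&\eta+1\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0\\y&0\end{pmatrix},\qquad \eta>0,\ y>0.$$
The norm of $\HH^{(\Lambda,Y)}$ is given by
$$\|(f_0,f_1)\|^2=\|f_0\|_\eta^2
+\Big\|f_1-\frac{y}{2\eta}f_0'\Big\|_{\eta+1}^2.$$
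This is the two-parameter family of \cite{W}.

\subsection{\sf Kernels that are not full}
The constant kernel $K=1$ is homogeneous, but its Hilbert space consists of
the constants. For an infinite dimensional example, take the pair of Section
5.1 and the space
$$\Gamma(\mathbb A^{(\eta)}\oplus0)
=\Big\{\Big(f,\frac{y}{2\eta}f'\Big):f\in\mathbb A^{(\eta)}\Big\}.$$
Its evaluations are onto, and its kernel is homogeneous by Lemmas \ref{inter}
and \ref{basic}(c). Neither space is invariant under multiplication by $z$. So
fullness must be part of the meaning of ``with a reproducing kernel'' in
Theorem \ref{main}(b).

\begin{thebibliography}{99}

\bibitem{CD} M. J. Cowen and R. G. Douglas, \emph{Complex geometry and
operator theory}, Acta Math. \textbf{141} (1978), 187--261.

\bibitem{CS} R. E. Curto and N. Salinas, \emph{Generalized Bergman kernels and
the Cowen-Douglas theory}, Amer. J. Math. \textbf{106} (1984), 447--488.

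\bibitem{F} O. Forster, \emph{Lectures on Riemann surfaces}, Graduate Texts in
Mathematics, vol. 81, Springer, 1981.

\bibitem{KM08} A. Kor\'anyi and G. Misra, \emph{Homogeneous operators on
Hilbert spaces of holomorphic functions}, J. Funct. Anal. \textbf{254} (2008),
2419--2436.

\bibitem{KM09} A. Kor\'anyi and G. Misra, \emph{Multiplicity-free homogeneous
operators in the Cowen-Douglas class}, Stat. Sci. Interdiscip. Res.
\textbf{8} (2009), 83--101; arXiv:0901.0794.

\bibitem{KM} A. Kor\'anyi and G. Misra, \emph{A classification of homogeneous
operators in the Cowen-Douglas class}, Adv. Math. \textbf{226} (2011),
5338--5360; arXiv:1004.3076, whose numbering we follow.

\bibitem{KM19} A. Kor\'anyi and G. Misra, \emph{Homogeneous Hermitian
holomorphic vector bundles and the Cowen-Douglas class over bounded symmetric
domains}, arXiv:1806.01955.

\bibitem{M84} G. Misra, \emph{Curvature and the backward shift operators},
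Proc. Amer. Math. Soc. \textbf{91} (1984), 105--107.

\bibitem{M19} G. Misra, \emph{Operators in the Cowen-Douglas class and related
topics}, arXiv:1901.03801.

\bibitem{MS} G. Misra and S. Shyam Roy, \emph{On the irreducibility of a class
of homogeneous operators}, arXiv:math/0611631.

\bibitem{W} D. R. Wilkins, \emph{Homogeneous vector bundles and Cowen-Douglas
operators}, Internat. J. Math. \textbf{4} (1993), 503--520.

\end{thebibliography}

\end{document}
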